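# The shape of segregated two-component Bose–Einstein condensates in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Thomas–Fermi limit, the ground states of an immiscible two-component condensate are governed by an isoperimetric problem with volume density $1-|x|^2$ and perimeter density $(1-|x|^2)^{3/2}$. Aftalion and Royo-Letelier derived this problem and asked for its minimizers. We determine them in every dimension and for every mass ratio. The minimizer is unique up to rotation and is never radial. The smaller component fills a convex lens at the edge of the cloud, and in the plane the interface is one arch of a hypocycloid. For equal masses the interface is flat, in every harmonic trap. We also prove that the Gross–Pitaevskii ground states converge to these configurations, locally in $C^1$ inside each phase.

## 1. Introduction

Let $n\ge2$ and $V(x)=\sum_i\omega_i^2x_i^2$ with $0<\omega_1\le\dots\le\omega_n$. Put $\rho=1-V$ and $D=\{\rho>0\}$. For a set $E$ of locally finite perimeter in $D$, define
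$$M(E)=\int_E\rho\,dx,\qquad P(E)=\int_{D\cap\partial^*E}\rho^{3/2}\,d\mathcal H^{n-1},\qquad M_0=M(D).$$

Fix $\alpha\in(0,1)$. A *ground state* is a minimizer $u=(u_1,u_2)$, with $u_i\ge0$, of
$$\mathcal E_\varepsilon(u)=\int_{\mathbb R^n}\frac12|\nabla u|^2+\frac1{\varepsilon^2}\Big(\frac12V|u|^2+\frac14(u_1^4+u_2^4)+\frac{\beta_\varepsilon}2u_1^2u_2^2\Big)$$
subject to $\int u_1^2=\alpha M_0$ and $\int u_2^2=(1-\alpha)M_0$. Any other total mass reduces to $M_0$ by scaling. In the immiscible regime $\beta_\varepsilon\to\beta\in(1,\infty]$, the limit $\varepsilon\to0$ leads to
$$I(\alpha)=\min\{P(E):\ M(E)=\alpha M_0\}.\tag{P}$$

### Previous results

Aftalion and Royo-Letelier [AR] derived (P) by Γ-convergence for $n=2$, $V=|x|^2$ and $\beta=\infty$. They proved that its minimizers are not radial when $\alpha\in[\delta_0,1-\delta_0]$, where $\delta_0\approx0.15$. Comparing sectors with concentric configurations, they suggested two half-disks for equal masses, and a disk and an annulus for very unequal masses. They posed as open questions the determination of the minimizers (§1.3.1) and the $C^1_{\rm loc}$ convergence of the ground states (§1.3.2).

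Goldman and Royo-Letelier [GR] obtained (P) for finite $\beta$ and extended symmetry breaking, for an interval of masses, to $n=3$. In the plane, Goldman and Merlet [GM] proved that minimizers are smooth and that one of them is invariant under spherical symmetrization. They also proved a non-sharp isoperimetric inequality and estimated the instability of the centred disk.

Royo-Letelier [R] found a straight interface in the opposite regime of vanishing self-interaction. A scale-invariant relative of (P) in the half-plane is treated in [ABCMP]. To my knowledge, the minimizers of (P) have not been identified for any $\alpha$ in any dimension $n\ge2$.

### New results

Sets are identified up to null sets. We write $x=(x_1,x')$, and $B$ is the unit ball.

**Theorem 1.** *Let $n\ge2$ and $V=|x|^2$. For every $\alpha\in(0,1)$, problem* (P) *has exactly one minimizer $E_\alpha$ up to rotation.*

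1. *$E_{1/2}$ is a half-ball, and $E_{1-\alpha}$ is the complement of $E_\alpha$.*
2. *For $\alpha<1/2$, $E_\alpha$ is a convex body of revolution contained in $\{x_1>0\}$. Its interface $B\cap\partial E_\alpha$ is a smooth graph $x_1=f(|x'|)$ with positive principal curvatures, and it meets $\partial B$ orthogonally.*
3. *In this position, $E_\alpha\subset E_{\alpha'}$ whenever $\alpha<\alpha'<1/2$.*

**Theorem 2.** *Let $n=2$, $V=|x|^2$ and $\alpha\le1/2$. Define $a\in[0,1)$ by*
$$\alpha=\frac{15}{16}\int_a^1(1-s^2)^2\,ds.$$
*In $\mathbb R^2=\mathbb C$, the interface of $E_\alpha$ is the hypocycloid arch*
$$\gamma_a(t)=e^{-iat}(a\cos t+i\sin t),\qquad |t|<\pi/2,$$
*traced by a circle of radius $(1-a)/2$ rolling inside $\partial B$. Moreover,*
$$I(\alpha)=\frac{3\pi}8(1-a^2)^{5/2}.$$

Thus the half-disk prediction of [AR] is correct. The disk and annulus is never optimal, and neither is any sector other than the half-disk.

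**Theorem 3.** *For every harmonic trap $V$ and every $n\ge2$, the minimizers for $\alpha=1/2$ are exactly the half-ellipsoids $D\cap\{x\cdot e>0\}$, where $e$ is the direction of a longest axis of $D$.*

To state the result for ground states, let
$$W_\beta(v)=\tfrac14(1-|v|^2)^2+\tfrac12(\beta-1)v_1^2v_2^2\qquad\text{on }[0,\infty)^2.$$
Let $\sigma_\beta$ be the distance between $\xi_1=(1,0)$ and $\xi_2=(0,1)$ in the metric $\sqrt{2W_\beta}\,|dv|$. Set $\sigma_\infty=2\sqrt2/3$, the length of the path along the coordinate axes.

**Theorem 4.** *Suppose that $V=|x|^2$ or that $\alpha=1/2$. Let $u^\varepsilon$ be ground states, with $\varepsilon\to0$ and $\beta_\varepsilon\to\beta\in(1,\infty]$. Then*
$$\mathcal E_\varepsilon(u^\varepsilon)=\frac1{\varepsilon^2}\int_D\Big(\frac\rho2-\frac{\rho^2}4\Big)+\frac{\sigma_\beta I(\alpha)+o(1)}\varepsilon .$$
*Along a subsequence, for one of the minimizers $E$ described above,*
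$$u^\varepsilon\to\big(\sqrt\rho\,\mathbf 1_E,\ \sqrt\rho\,\mathbf 1_{D\setminus E}\big)\quad\text{in }L^2(\mathbb R^n)\text{ and in }C^1_{\rm loc}(D\setminus\partial E).$$
*On compact subsets of each phase, the other component is $O(e^{-c/\varepsilon})$. If $V=|x|^2$, the whole sequence converges after rotations. In particular, radial symmetry is broken for every mass ratio when $\varepsilon$ is small.*

As in Chambers' proof of the log-convex density conjecture [C], we first use spherical symmetrization to reduce (P) to a curve (§2). For $n=2$ the equation of this curve has a first integral, but none is available for $n\ge3$. We replace it by two tools. Weighted identities for the difference of the principal curvatures force the curve to be a convex arc reaching $\partial B$ (§3). A comparison principle then shows that any two such arcs are nested (§4).

## 2. Reduction to a curve

In §§2–4 we take $V=|x|^2$ and put $m=n-2$, $r=|x|$ and $y=|x'|$. The angle between $x$ and the positive $x_1$-axis is $\theta$.

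Minimizers of (P) exist by compactness in $BV_{\rm loc}(B)$ and lower semicontinuity. We use two known results.

**Regularity** ([Mo], [PS]; see also [Ma, Part III]). A minimizer is locally an almost minimizer of perimeter in $B$. It has an open representative whose interface $\Sigma=B\cap\partial E$ is smooth outside a closed set of dimension at most $n-8$. Tangent cones minimize perimeter, and a point with a half-space as a tangent cone is regular. There is a constant $\lambda$ such that, on the regular part,
$$\sqrt\rho\,H-\frac{3\,x\cdot\nu}{\sqrt\rho}=\lambda,\tag{2.1}$$
where $\nu$ is the outer normal and $H=\operatorname{div}_\Sigma\nu$.

**Spherical symmetrization** ([CPS, Theorems 1.1 and 1.2]). Let $F$ be a bounded set of finite perimeter. Form $F^*$ by replacing each slice $F\cap\partial B_r$ by the cap $\{\theta<\theta_F(r)\}$ of the same measure. For every Borel set $J\subset(0,\infty)$, the Euclidean perimeters satisfy
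$$\operatorname{Per}(F^*;\{|x|\in J\})\le\operatorname{Per}(F;\{|x|\in J\}).\tag{2.2}$$
Suppose that $\theta_F$ is smooth with values in $(0,\pi)$ on an open interval and vanishes elsewhere. If $\operatorname{Per}(F^*)=\operatorname{Per}(F)$, then $F$ is a rotation of $F^*$.

Applying (2.2) to $E\cap B_t$ for $t<1$ gives $P(E^*)\le P(E)$. So $E^*$ is a minimizer whenever $E$ is.

**Lemma 5.** *No component of the interface of a smooth minimizer is a centred sphere.*

*Proof.* Suppose $\partial B_R$ is a component. Passing to the complement if necessary, assume that $\nu=x/R$ on it. Then (2.1) gives $\lambda R=(n-1)\sqrt\rho-3R^2/\sqrt\rho$.

Translate this sphere by $te_1$. The second derivative of $P-\lambda M$ at $t=0$ is
$$\frac1n\Big(\int_{\partial B_R}\Delta\rho^{3/2}-\lambda\int_{B_R}\Delta\rho\Big)=-\frac{|\partial B_R|}n\Big((n+2)\sqrt\rho+\frac{3R^2}{\sqrt\rho}\Big)<0.$$
The mass is even in $t$, so a change of radius of size $O(t^2)$ restores it. By stationarity this changes $P-\lambda M$ by $o(t^2)$. Hence $P$ decreases at fixed mass, a contradiction. ∎

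Let $\gamma(s)=(x_1(s),y(s))$ be a curve parametrized by arclength in the meridian disk. Set
$$T=\gamma'=(\sin\psi,\cos\psi),\qquad N=(\cos\psi,-\sin\psi),$$
$$p=\gamma\cdot N=r\cos(\theta+\psi),\qquad q=\gamma\cdot T=r\sin(\theta+\psi),$$
$$\kappa_1=\psi',\qquad\kappa_2=\frac{\sin\psi}y.$$
If $N$ is the inner normal, (2.1) becomes
$$\sqrt\rho\,(\kappa_1+m\kappa_2)+\frac{3p}{\sqrt\rho}=\lambda.\tag{2.3}$$

A **profile** is a solution $\gamma$ of (2.3) on $[0,\ell)$ with the following properties.

- It starts on the axis $\{y=0\}$ with $\psi(0)=0$, and joins its mirror image smoothly there.
- It satisfies $y>0$ and $q>0$ on $(0,\ell)$.
- As $s\to\ell$, either $r\to1$, or $\gamma$ returns to the axis inside the disk and again joins its mirror image smoothly. We call the profile *open* in the first case and *closed* in the second.

**Lemma 6.** *If $E=E^*$ is a minimizer, then $\Sigma$ is smooth, and each component of its meridian section in $\{y>0\}$ is a profile.*

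*Proof.* A singular point off the axis would generate a singular set of dimension $n-2$, which is impossible. At a singular point on the axis, a tangent cone is a minimizing cone of revolution. Off the axis its boundary consists of circular cones of zero mean curvature. The only such cone is the hyperplane orthogonal to the axis, so the point is regular. Thus $\Sigma$ is smooth, and by symmetry it meets the axis orthogonally.

Orient each component so that $N$ is the inner normal. Since $\mathbf 1_E$ is nonincreasing in $\theta$, we have $q=-rN\cdot e_\theta\ge0$.

Suppose $q$ vanishes at a point with $y>0$. Then $q'=1+\kappa_1p=0$ and $\gamma=pN$ at that point, so $\kappa_1=\kappa_2=-1/p$. The centred circle through the point therefore solves (2.3) with the same $\lambda$ and the same initial data. By uniqueness for ODEs the component generates a centred sphere, contrary to Lemma 5.

So $q=rr'>0$. The section is properly embedded in the disk, so each component starts on the axis and either ends on the axis or has $r\to1$. ∎

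## 3. The shape of a profile

Along a profile we use the parameter $\tau=-\frac12\log\rho$, which satisfies $d\tau/ds=q/\rho>0$. Its initial value is $\tau_0$, and a dot denotes $d/d\tau$. Put
$$w=\frac p{\sqrt\rho},\quad Q=\frac q{\sqrt\rho},\quad K=\sqrt\rho\,\kappa_1,\quad Z=\sqrt\rho\,\kappa_2,\quad U=K-Z.$$
Then $w^2+Q^2=e^{2\tau}-1$. In particular $|w|\le e^\tau$. Also $U(\tau_0)=0$.

We have the elementary identities
$$p'=-\kappa_1q,\qquad \kappa_2'=\frac{y'}y(\kappa_1-\kappa_2),$$
$$y=q\cos\psi-p\sin\psi,\qquad qx_1-py=r^2\sin\psi.$$
Together with (2.3) they give
$$\lambda=K+mZ+3w=U+(m+1)Z+3w,\tag{3.1}$$
$$\dot w=w-K=4w+mZ-\lambda=\frac{(m+4)w-\lambda-mU}{m+1},\tag{3.2}$$
$$Z+\dot Z=\frac{\dot y}y\,U,\qquad \frac{\dot y}y=\frac{1+wZ}{Q^2},\tag{3.3}$$
$$Q\cot\theta=w+(e^{2\tau}-1)Z,\tag{3.4}$$
$$(y^m\sin\psi)'=y^m\cos\psi\;e^\tau(\lambda-3w).\tag{3.5}$$

By (3.1) and (3.3), $\frac d{d\tau}(y^{m+1}U)=y^{m+1}\big((m+1)Z-3\dot w\big)$. Hence the function $G=e^\tau y^{m+1}U$ satisfies
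$$\dot G=e^\tau y^{m+1}(\lambda-3w-3\dot w),\tag{3.6}$$
$$\frac d{d\tau}\big(e^{-4\tau}G\big)=e^{-3\tau}y^{m+1}\big((m+4)Z-3w\big).\tag{3.7}$$
Note that $G$ vanishes at $\tau_0$ and at the far end of a closed profile.

The reflection $x_1\mapsto-x_1$ maps profiles to profiles and changes the sign of $\lambda$. We may therefore normalize a profile so that $r_0:=x_1(0)\ge0$, and so that $\lambda\le0$ if $r_0=0$.

**Proposition 7.** *Every profile is open. A normalized profile is either the segment $\{x_1=0\}$, or it satisfies $r_0>0$, $\lambda>0$, $0<\psi<\pi/2$ for $s>0$, and*
$$0<Z\le K\le w,\qquad \dot Z\le0\qquad\text{on }[\tau_0,\infty).\tag{3.8}$$
*In the second case $w$ and $Z$ are smooth on $[\tau_0,\infty)$, and $(w,Z)\to(\lambda/4,0)$ as $\tau\to\infty$.*

*Proof.* First suppose $r_0=\lambda=0$, and let $\Psi(s)=\max_{[0,s]}|\sin\psi|$. Then $|p|\le2s\Psi$, and (3.5) gives $\Psi\le Cs^2\Psi$ for small $s$. So $\psi=0$ near $s=0$, and hence everywhere. From now on assume $(r_0,\lambda)\ne(0,0)$.

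**Step 1. There is no $\tau_1\ge\tau_0$ at which $3w\ge\lambda$, $(m+4)w>\lambda$ and $U\le0$.**

At such a point $\dot w>0$ by (3.2). Consider the maximal interval starting at $\tau_1$ on which $\dot w>0$. There $G$ is strictly decreasing by (3.6). So $U\le0$, and
$$(m+1)\dot w\ge(m+4)w-\lambda\ge(m+4)w(\tau_1)-\lambda>0.$$
The interval therefore extends to the end of the profile.

The profile cannot be closed, since $G$ does not return to $0$. If it is open, $w$ grows at least like $e^{(m+4)\tau/(m+1)}$, contradicting $|w|\le e^\tau$. This proves the claim.

Apply the claim at $\tau_0$, where $U=0$, $w\ge0$ and $(w,\lambda)\neq(0,0)$. It gives $3w(\tau_0)<\lambda$. Hence $\lambda>0$, $r_0>0$ and $Z(\tau_0)>0$.

**Step 2. We have $w\ge w_*:=\lambda/(m+4)$.**

Otherwise, let $\tau_1$ be the left endpoint of a component of $\{w<w_*\}$. We claim that $U(\tau_1)\ge0$. This is clear if $\tau_1=\tau_0$. If $\tau_1>\tau_0$, then $w=w_*$ and $\dot w\le0$ at $\tau_1$, so $mU(\tau_1)\ge0$ by (3.2). Here $m\ne0$, because for $m=0$ equation (3.2) would force $w\equiv w_*$.

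In both cases $\dot w(\tau_1)\le0$, so $\lambda-3w-3\dot w>0$ at $\tau_1$. Consider the maximal interval to the right of $\tau_1$ on which this inequality holds and $w<w_*$. There $G$ is strictly increasing. So $U>0$, and
$$(m+1)\dot w\le(m+4)(w-w_*)<0.$$
Neither condition can then fail, and the interval extends to the end of the profile. As in Step 1, this contradicts $G\to0$ for a closed profile and $|w|\le e^\tau$ for an open one.

**Step 3. The profile is open and $Z>0$.**

Since $p,q>0$, we have $0<\theta+\psi<\pi/2$ for $s>0$, and so $\psi<\pi/2$. By (3.5), $y^m\sin\psi$ increases and $\psi$ stays positive as long as $3w<\lambda$. At a first point where $3w=\lambda$, we would have $U=-(m+1)Z<0$, contrary to Step 1.

Thus $w_*\le w<\lambda/3$ and $0<\psi<\pi/2$ throughout. In particular $y$ increases, the profile is open, and $0<Z=O(e^{-\tau})$. Since $w$ is bounded, (3.2) gives
$$w(\tau)=\frac\lambda4-m\int_0^\infty e^{-4t}Z(\tau+t)\,dt.\tag{3.9}$$
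Hence $w\to\lambda/4$, $U\to\lambda/4$ and $Q\to\infty$. By (3.3), $\dot Z\to0$.

Near $s=0$, the functions $w,Z,\tau$ are smooth and even in $s$, and $\tau''(0)=(1+\kappa_1p)/\rho>0$. So $w$ and $Z$ are smooth functions of $\tau$ up to $\tau_0$. Differentiating (3.9),
$$\dot w(\tau)=-m\int_0^\infty e^{-4t}\dot Z(\tau+t)\,dt.\tag{3.10}$$

**Step 4. We have $\dot Z\le0$ and $K\le w$.**

By (3.3), $Q^2(Z+\dot Z)=(1+wZ)U$. Also $\frac d{d\tau}Q^2=2(1+Q^2+wK)$. Differentiating the first identity gives
$$Q^2(\dot Z+\ddot Z)+2(1+Q^2+wK)(Z+\dot Z)=(\dot wZ+w\dot Z)U+(1+wZ)\dot U.\tag{3.11}$$

Suppose $\dot Z$ has a positive maximum $\mu$ on $[\tau_0,\infty)$. At a maximum point $Q^2\ddot Z=0$, since either the point is interior or $Q=0$. At that point $Z+\dot Z>0$, so $0\le U<K$ and $\dot w=w-K<w$. By (3.1) and (3.10),
$$\dot U=-3\dot w-(m+1)\mu\le\Big(\frac{3m}4-m-1\Big)\mu<0.$$
The right side of (3.11) is therefore less than $wK(Z+\dot Z)$, while the left side is greater. This contradiction proves $\dot Z\le0$. Now (3.10) gives $w-K=\dot w\ge0$.

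**Step 5. We have $Z\le K$.**

The function $e^{-4\tau}G$ vanishes at $\tau_0$ and tends to $0$ at infinity. By (3.7), its derivative has the sign of $(m+4)Z-3w$, which is nonincreasing by Step 4. So the derivative can change sign only from positive to negative. Hence $G\ge0$, that is, $U\ge0$. ∎

Call the non-flat normalized profiles **arcs**. By Proposition 7, an arc is the graph $x_1=f(y)$, $0\le y<y_\infty$, of a positive, increasing, convex function. It ends on the unit circle, and it does so orthogonally because $p=w\sqrt\rho\to0$. It bounds the convex set
$$E_\gamma=\{x\in B:\ |x'|<y_\infty,\ x_1>f(|x'|)\}=\{r_0<r<1,\ \theta<\theta_\gamma(r)\}.$$
Since $E_\gamma\subset\{x_1>r_0\}$, we have $M(E_\gamma)<M_0/2$.

## 4. Any two arcs are nested

Let $\gamma_1,\gamma_2$ be arcs. In this section subscripts refer to the two arcs. On the intersection $J=[\tau_*,\infty)$ of their parameter intervals, set
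$$\eta=w_1-w_2,\qquad\zeta=Z_1-Z_2,\qquad\delta=\lambda_1-\lambda_2.$$
We write $\|\cdot\|$ for the supremum norm on $J$, and $t^\pm=\max(\pm t,0)$.

**Lemma 8.** *Whatever the sign of $\delta$,*
$$(m+1)\|\zeta^+\|\le\big(\delta+3\|\eta^-\|\big)^+.$$

*Proof.* Since $\zeta\to0$ at infinity, we may assume that $\zeta$ attains a positive maximum. We show that at a maximum point
$$U_2-U_1\le3\eta^+.\tag{4.1}$$
This suffices, because (3.1) then gives $(m+1)\zeta=\delta-3\eta+U_2-U_1\le\delta+3\eta^-$.

By (3.3) and (3.8),
$$U_i=A_iQ_i^2,\qquad A_i:=\frac{Z_i+\dot Z_i}{1+w_iZ_i}\in\Big[0,\frac1{w_i}\Big],\qquad 0\le U_i\le w_i.$$
If $Q_2=0$, then $U_2=0$ and (4.1) is clear. Otherwise we claim that
$$U_1\ge\min\Big(1,\frac{w_2}{w_1}\Big)A_2Q_1^2.\tag{4.2}$$
This is trivial if $Q_1=0$. If $Q_1,Q_2>0$, the maximum point is interior to $J$, so $\dot Z_1=\dot Z_2\le0$. The function $z\mapsto(z+\dot Z_2)/(1+w_1z)$ is then increasing for $z>0$. Since $Z_1>Z_2$,
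$$A_1\ge\frac{Z_2+\dot Z_2}{1+w_1Z_2}=A_2\,\frac{1+w_2Z_2}{1+w_1Z_2},$$
and (4.2) follows.

Now use $Q_1^2=Q_2^2-\eta(w_1+w_2)$. If $\eta\le0$, then (4.2) gives $U_1\ge U_2$. If $\eta>0$, it gives
$$U_2-U_1\le\frac{U_2}{w_1}\,\eta+w_2A_2\,\frac{w_1+w_2}{w_1}\,\eta\le\eta+2\eta.$$
This proves (4.1). ∎

**Proposition 9.** *If $\lambda_1=\lambda_2$, then $\gamma_1=\gamma_2$. If $\lambda_1>\lambda_2$, then $E_{\gamma_1}\subset E_{\gamma_2}$ and $M(E_{\gamma_1})<M(E_{\gamma_2})$.*

*Proof.* Let $\delta\ge0$. By (3.9),
$$\eta(\tau)=\int_0^\infty e^{-4t}\big(\delta-m\zeta(\tau+t)\big)\,dt.\tag{4.3}$$
Thus $4\|\eta^+\|\le\delta+m\|\zeta^-\|$. Lemma 8 with the two arcs exchanged gives
$$(m+1)\|\zeta^-\|\le\big(-\delta+3\|\eta^+\|\big)^+\le\tfrac34m\|\zeta^-\|.$$
Hence $\zeta\ge0$.

Suppose that $m\|\zeta\|>\delta$. Then (4.3) gives $4\|\eta^-\|\le m\|\zeta\|-\delta$, and Lemma 8 yields
$$(m+1)\|\zeta\|\le\delta+\tfrac34\big(m\|\zeta\|-\delta\big)<m\|\zeta\|,$$
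which is absurd. So $m\|\zeta\|\le\delta$, and $\eta\ge0$ by (4.3). Using Lemma 8 and (4.3) once more, we obtain
$$0\le\zeta\le\frac\delta{m+1},\qquad\frac\delta{4(m+1)}\le\eta\le\frac\delta4\qquad\text{on }J.$$

If $\delta=0$, then $w$, $Z$ and $Q$ agree for the two arcs. Both arcs therefore start at $\tau_*$, and they coincide by (3.4).

If $\delta>0$, then $w_1>w_2>0$, so $Q_1<Q_2$ on $J$. In particular $Q_2(\tau_*)>0$, so $\gamma_1$ starts at the larger radius. By (3.4), $\cot\theta_1>\cot\theta_2$ for $\tau>\tau_*$. This gives the inclusion and the strict inequality of masses. ∎

## 5. Proofs of Theorems 1–3

**Proof of Theorem 1.** By taking complements, assume $\alpha\le1/2$. Let $E$ be a minimizer.

By Lemma 6 and Proposition 7, every component of the meridian section of $B\cap\partial E^*$ in $\{y>0\}$ crosses all half-circles of radius close to $1$ transversally. The slices of $E^*$ are caps, so there is exactly one component.

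Thus $E^*$ is a half-ball, a set $E_\gamma$, or the reflected complement of a set $E_\gamma$. Its mass is then respectively equal to, less than, or greater than $M_0/2$. So $E^*$ is the half-ball if $\alpha=1/2$, and $E^*=E_\gamma$ if $\alpha<1/2$. By Proposition 9, the arc $\gamma$ is determined by $\alpha$, and the resulting sets are nested. Their other properties were established in §3.

It remains to recover $E$ from $E^*$. Since $P(E)=P(E^*)$ and $\rho>0$ in $B$, equality holds in (2.2) for $E$ on every Borel set $J\subset(0,1)$. The slices of $E$ and $E^*$ have equal measure, so
$$\operatorname{Per}(E\cap B_t)=\operatorname{Per}(E^*\cap B_t)\qquad\text{for a.e. }t\in(r_0,1).$$
The cap angle of $E^*\cap B_t$ is smooth with values in $(0,\pi)$ on $(r_0,t)$ and vanishes elsewhere. By the rigidity theorem of [CPS], $E\cap B_t$ is a rotation of $E^*\cap B_t$. The axis is determined by any one such $t$. Letting $t\to1$ finishes the proof. ∎

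**Proof of Theorem 2.** We compute $\gamma_a'(t)=i(1-a^2)\cos t\;e^{-iat}$. Hence
$$ds=(1-a^2)\cos t\,dt,\qquad\psi=at,$$
$$p=a\cos t,\qquad q=\sin t,\qquad\rho=(1-a^2)\cos^2t.$$
It follows that $K=w=a/\sqrt{1-a^2}$. So the upper half of $\gamma_a$ is a profile, with $\lambda=4a/\sqrt{1-a^2}$.

Along the curve, $d\theta=p\,ds/r^2=a\rho\,dt/(1-\rho)$. Integrating by parts in $r$,
$$M(E_{\gamma_a})=\int_a^12\theta\rho\,r\,dr=\frac a4\int_{-\pi/2}^{\pi/2}\frac{\rho^3}{1-\rho}\,dt=\frac\pi{32}\big(8-15a+10a^3-3a^5\big).$$
Here we used $\rho^3/(1-\rho)=(1-\rho)^{-1}-1-\rho-\rho^2$ and $\int_{-\pi/2}^{\pi/2}(1-\rho)^{-1}dt=\pi/a$, for $a>0$. The case $a=0$ is the half-disk.

Since $M_0=\pi/2$, this mass equals $\alpha M_0$ for the stated value of $a$. By Proposition 9, $E_{\gamma_a}=E_\alpha$. Finally,
$$P(E_{\gamma_a})=(1-a^2)^{5/2}\int_{-\pi/2}^{\pi/2}\cos^4t\,dt=\frac{3\pi}8(1-a^2)^{5/2}.\qquad∎$$

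**Proof of Theorem 3.** Let $\Omega=\operatorname{diag}(\omega_i)$ and $F=\Omega E\subset B$. This change of variables preserves mass fractions, and
$$P(E)=\frac1{\det\Omega}\int_{B\cap\partial^*F}(1-|z|^2)^{3/2}\,|\Omega\nu_F|\,d\mathcal H^{n-1}(z).$$
We have $|\Omega\nu_F|\ge\omega_1$, with equality exactly when $\Omega\nu_F=\omega_1\nu_F$. By Theorem 1, the minimum is attained exactly when $F$ is a half-ball whose normal lies in this eigenspace. ∎

## 6. Ground states: proof of Theorem 4

Steps 1 and 2 follow the method of Modica and Baldo [M, B], as do the Γ-convergence results in [AR, GR]. We include them to cover all dimensions and both coupling regimes at once. Step 4 adapts the density argument of Caffarelli and Córdoba [CC].

Write $u=u^\varepsilon$. Under the mass constraints,
$$\mathcal E_\varepsilon=\varepsilon^{-2}\int_D\Big(\frac\rho2-\frac{\rho^2}4\Big)+\varepsilon^{-1}\mathcal F,\qquad \mathcal F(u)=\int_{\mathbb R^n} e(u),$$
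where
$$e(u)=\frac\varepsilon2|\nabla u|^2+\frac1\varepsilon\Big(\frac14(|u|^2-\rho^+)^2+\frac12\rho^-|u|^2+\frac{\beta_\varepsilon-1}2u_1^2u_2^2\Big).$$
We write $\mathcal F(u;A)=\int_Ae(u)$.

We shall use that $\sigma_{\beta'}\uparrow\sigma_\beta$ as $\beta'\uparrow\beta$. For finite $\beta$ this follows from $W_{\beta'}\ge\frac{\beta'-1}{\beta-1}W_\beta$. For $\beta=\infty$, fix $h\in(0,1)$. A path from $\xi_1$ to $\xi_2$ that meets $\{|v|\le h\}$ has length at least $\sqrt2\int_h^1(1-t^2)\,dt$. Any other path has length at least $\frac12h^3\sqrt{\beta'-1}$. Let $\beta'\to\infty$ and then $h\to0$.

**Step 1. Upper bound.** Exchanging the components if necessary, assume $\alpha\le1/2$. By Theorems 1 and 3, (P) has a convex minimizer $E$. Let $d$ be the signed distance to $\partial E$ in $\mathbb R^n$, negative in $E$.

Fix $\delta>0$. By reparametrizing an almost shortest path, choose a $C^1$ curve $g:\mathbb R\to[0,\infty)^2$, equal to $\xi_1$ near $-\infty$ and to $\xi_2$ near $+\infty$, such that
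$$\int_{\mathbb R}\Gamma\le\sigma_\beta+\delta,\qquad\Gamma:=\tfrac12|g'|^2+W_\beta(g).$$
If $\beta=\infty$, take $g_1g_2\equiv0$ and omit the coupling term. Put
$$\chi=\min\big(\sqrt{\rho^+},\,\rho^+/\sqrt\varepsilon\big),\qquad b=\sqrt{\rho^++\delta},\qquad \tilde u=c\,\chi\,g\big(b(d-t)/\varepsilon\big).$$
Then $|\chi^2-\rho^+|\le\varepsilon$ and $\int|\nabla\chi|^2=O(|\log\varepsilon|)$. The transition layer has volume $O(\varepsilon)$. By the intermediate value theorem, some $t=o(1)$ gives the correct mass ratio. Then some $c=1+O(\varepsilon)$ gives the correct total mass.

Outside the layer the energy is $o(1)$. Inside it,
$$e(\tilde u)\le\varepsilon^{-1}b^4\,\Gamma\big(b(d-t)/\varepsilon\big)$$
up to terms whose integral is $o(1)$. The level sets of $d$ in the layer bound convex bodies converging to $E$, so their surface measures converge weakly to that of $\partial E$. The coarea formula gives
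$$\limsup\mathcal F(\tilde u)\le(\sigma_\beta+\delta)\int_{\partial E}b^3.$$
Letting $\delta\to0$, we obtain $\limsup\mathcal F(u)\le\sigma_\beta I(\alpha)$.

**Step 2. Lower bound and $L^2$ convergence.** The Euler–Lagrange equations are
$$\varepsilon^2\Delta u_i=(V+u_i^2+\beta_\varepsilon u_j^2-\mu_i)u_i,\qquad\{i,j\}=\{1,2\}.\tag{6.1}$$
Testing with $u_i$ gives $0<\mu_i\le C$. Testing with $(u_i-\sqrt{\mu_i})^+$ gives $u_i\le\sqrt{\mu_i}$.

In $D$, put $v=u/\sqrt\rho$. Locally in $D$, $v$ is bounded and
$$e(u)=\frac\varepsilon2\big|\sqrt\rho\,\nabla v+v\otimes\nabla\sqrt\rho\big|^2+\frac{\rho^2}\varepsilon W_{\beta_\varepsilon}(v).\tag{6.2}$$
Fix $\beta'\in(1,\beta)$, and let $\Phi$ be the distance from $\xi_1$ in the metric $\sqrt{2W_{\beta'}}\,|dv|$. For open $A\Subset D$, (6.2) gives
$$\mathcal F(u;A)\ge\int_A\rho^{3/2}|\nabla(\Phi\circ v)|-o(1).$$
By $BV$ compactness, a subsequence of $\Phi\circ v$ converges a.e. We may also assume $W_{\beta'}(v)\to0$ a.e. Hence $v\to\xi_1\mathbf 1_E+\xi_2\mathbf 1_{D\setminus E}$ a.e., for some set $E$.

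The corresponding limit of $u$ has the full mass $M_0$. So $u$ converges in $L^2(\mathbb R^n)$, and $M(E)=\alpha M_0$. Lower semicontinuity, followed by $\beta'\uparrow\beta$, gives $\liminf\mathcal F(u)\ge\sigma_\beta P(E)$.

By Step 1, $E$ is a minimizer of (P) and $\mathcal F(u)\to\sigma_\beta I(\alpha)$. This argument applies to every subsequence. The energy expansion follows, and so does $L^2$ convergence modulo rotations when $V=|x|^2$.

It remains to prove convergence on a compact set $\mathcal K$ in the open set $E$. The other phase is treated in the same way. Below, $B_r$ is a ball centred at a point of $\mathcal K$, with $r\le r_1$ for a small fixed $r_1$. Constants do not depend on the centre, on $r$ or on $\varepsilon$.

**Step 3. Removing the mass constraints.** Suppose $\tilde u=u$ outside $B_r$, and $\tilde u$ is bounded by a fixed constant. We claim that
$$\mathcal F(u;B_r)\le2\mathcal F(\tilde u;B_r)+Cr^n.\tag{6.3}$$
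We may assume $\mathcal F(\tilde u;B_r)\le f:=\mathcal F(u;B_r)$. Each mass of $\tilde u$ is wrong by $O(r^n)$. By Cauchy–Schwarz and the potential term in $e$, the total mass is wrong by only $O\big((\varepsilon r^nf)^{1/2}\big)$.

Fix a smooth vector field $X$, supported near a point of $D\cap\partial E$ and away from all the balls $B_{r_1}$, with $\int_E\operatorname{div}(\rho X)\ne0$. Modify $\tilde u$ on the support of $X$ by transporting $v$ along the flow of $X$ for time $t$. A change of variables and (6.2) show the following.

- The $i$-th mass changes by $t\int v_i^2\operatorname{div}(\rho X)+O(t^2)$. The two coefficients of $t$ tend to opposite nonzero limits.
- The total mass changes by $O(\sqrt\varepsilon\,|t|)$, because $|v|^2-1=O(\sqrt\varepsilon)$ in $L^2_{\rm loc}(D)$.
- The energy changes by $O(|t|)$.

So some $|t|\le Cr^n$ restores the mass ratio. Multiplication by a constant $c$ then restores the total mass, where
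$$|c-1|\le C\sqrt\varepsilon\,h,\qquad h=(r^nf)^{1/2}+r^n.$$
This multiplication costs at most $C|c-1|/\sqrt\varepsilon+C|c-1|^2/\varepsilon\le Ch$. Minimality of $u$ gives $f\le\mathcal F(\tilde u;B_r)+Ch$, and Young's inequality gives (6.3).

**Step 4. Uniform convergence.** For $\varepsilon\le r\le r_1-2\varepsilon$, set
$$A(r)=\int_{B_r}\big(|v-\xi_1|^2+\varepsilon\,e(u)\big),\qquad Y(r)=\frac{A(r+2\varepsilon)-A(r)}\varepsilon+r^n.$$
Take radial cutoffs with gradients $O(1/\varepsilon)$. Let $\varphi_1$ rise from $0$ to $1$ between the radii $r$ and $r+\varepsilon$, and let $\varphi_2$ do so between $r+\varepsilon$ and $r+2\varepsilon$. Put
$$\tilde v=\big(1+\varphi_1(v_1-1),\ \varphi_2v_2\big).$$
Then $\tilde v_1\tilde v_2\le v_1v_2$ and $|\tilde v-\xi_1|\le|v-\xi_1|$. Applying (6.3) to $\sqrt\rho\,\tilde v$ in $B_{r+2\varepsilon}$ gives, uniformly in $\beta_\varepsilon$,
$$\mathcal F(u;B_{r+2\varepsilon})\le CY(r).$$

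The well $\xi_1$ of $W_{\beta'}$ is nondegenerate. So on bounded subsets of the quadrant,
$$\Phi(v)\le C|v-\xi_1|^2,\qquad|v-\xi_1|^2\le C\big(W_{\beta'}(v)+\Phi(v)^{n/(n-1)}\big).$$
Also $|\nabla(\Phi\circ v)|\le C(e(u)+\varepsilon)$. The $W^{1,1}$ Sobolev inequality for $(1-\varphi_1)\Phi(v)$ now yields
$$A(r)\le C\big(Y(r)^{n/(n-1)}+\varepsilon Y(r)\big).\tag{6.4}$$

Fix a large $L$, and let $\delta>0$ be small. Suppose that $L\varepsilon\le r\le\delta$ and $A(r)\ge\delta r^n$. By (6.4),
$$Y(r)\ge c\min\big(\delta^{1-1/n},L\delta\big)\,r^{n-1}\ge(2n3^{n-1}+1)\,\delta r^{n-1}.$$
Since $r^n\le\delta r^{n-1}$ and $r+2\varepsilon\le3r$, it follows that $A(r+2\varepsilon)\ge\delta(r+2\varepsilon)^n$.

By iteration, $A(L\varepsilon)\ge\delta(L\varepsilon)^n$ would imply $A(\delta)\ge\delta(\delta/2)^n$. For small $\varepsilon$ this contradicts Step 2. As $\delta$ is arbitrarily small,
$$\sup_{x\in\mathcal K}\ \varepsilon^{-n}\int_{B_{L\varepsilon}(x)}|v-\xi_1|^2\longrightarrow0.\tag{6.5}$$

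The rescaled functions $\hat u(z)=u(x+\varepsilon z)$ are uniformly bounded. They solve $-\Delta\hat u_i=f_i-\beta_\varepsilon\hat u_i\hat u_j^2$ in $B_L$, with $f_i$ uniformly bounded. By [STTZ, Theorem 1.2], such solutions satisfy interior Hölder bounds independent of $\beta_\varepsilon$, in every dimension. With (6.5), this gives $v\to\xi_1$ uniformly on $\mathcal K$.

**Step 5. Convergence in $C^1$.** Test (6.1) with $\varphi u_i$, where $\varphi$ is a cutoff supported in the $i$-th phase. Since
$$\varepsilon^2\int|\nabla u|^2+\beta_\varepsilon\int u_1^2u_2^2=O(\varepsilon),$$
we get $\mu_i\to1$ for $i=1,2$.

By Step 4, $\varepsilon^2\Delta u_2\ge c\beta_\varepsilon u_2$ locally in $E$. Exponential barriers give $u_2\le Ce^{-c\sqrt{\beta_\varepsilon}/\varepsilon}$ locally in $E$. By (6.1) and interior estimates, $\nabla u_2$ is exponentially small as well.

Finally, let $z=\sqrt{\mu_1-V}$. Locally in $E$,
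$$\varepsilon^2\Delta(u_1-z)=u_1(u_1+z)(u_1-z)+O(\varepsilon^2),\qquad u_1(u_1+z)\ge c>0.$$
The same barriers give $u_1-z=O(\varepsilon^2)$. Hence $\Delta(u_1-z)=O(1)$, and the gradient estimate on balls of radius $\varepsilon$ gives $\nabla(u_1-z)=O(\varepsilon)$. Since $z\to\sqrt\rho$ in $C^1_{\rm loc}(D)$, Theorem 4 is proved. ∎
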